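\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The first invariant factor beyond the range of GRH]{The first invariant factor of CM elliptic curves mod $p$, beyond the range of the Riemann Hypothesis}
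\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
For an elliptic curve $E/\Q$ with complex multiplication, let $d_p$ be the first invariant factor of $E(\F_p)$. A heuristic of Kowalski predicts that $\sum_{p\le x}d_p\sim c_Ex$ for an explicit $c_E>0$. Freiberg and Pollack showed that the sum has order $x$, and the Generalized Riemann Hypothesis is known to account for half of the predicted total. We prove unconditionally that for large $x$ the sum lies between $(\frac12+c_0)c_Ex$ and $2.74\,c_Ex$, where $c_0>0$ is absolute. Along the way we obtain a Bombieri--Vinogradov theorem for primes splitting in $\Q(E[d])$ with $d\le x^{1/4-\eps}$, and we show that $d_p>p^{1/4+1/2000}$ infinitely often. The asymptotic formula itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$ with complex multiplication. When $p$ is a prime of good reduction, $E(\F_p)$ is the direct sum of two cyclic groups of orders $d_p$ and $e_p$, with $d_p\mid e_p$. At the remaining primes, put $d_p=0$. Kowalski \cite{Kow06} asked how large $d_p$ is on average. Let $\pi_E(x;d)$ count the primes $p\le x$ of good reduction with $d\mid d_p$. Hasse's bound gives $d_p\le\sqrt p+1$, and so
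\begin{equation}\label{eq:unfold}
\sum_{p\le x}d_p=\sum_{d\le\sqrt x+1}\phi(d)\pi_E(x;d).
\end{equation}
With finitely many exceptions, $d\mid d_p$ exactly when $p$ splits completely in $\Q(E[d])$. If $n_d$ is the degree of that field, the Chebotarev density theorem gives $\pi_E(x;d)\sim\Li(x)/n_d$ for fixed $d$. There is a constant $c_E>0$ with
\begin{equation}\label{eq:cE}
\sum_{d\le t}\frac{\phi(d)}{n_d}=2c_E\log t+O(1)
\end{equation}
(see Lemma \ref{lem:constant}). Inserting the Chebotarev main terms into \eqref{eq:unfold} leads to Kowalski's conjecture,\footnote{In \cite[Conjecture 1]{BBC20} the constant is recorded as the residue of $\sum_d\phi(d)n_d^{-1}d^{-s}$ at $s=0$, which is $2c_E$. As $d$ stops at $\sqrt x+1$, the heuristic yields half of that residue. Our bounds do not exclude either value.}
\begin{equation}\label{eq:conj}
\sum_{p\le x}d_p\sim c_Ex.
\end{equation}

Kowalski placed the sum between constant multiples of $x\log\log x/\log x$ and $x\sqrt{\log x}$. His lower bound was sharpened by Felix and Murty \cite{FM13}, and his upper bound by Kim \cite{Kim14}. Freiberg and Pollack \cite{FP15} then proved that
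\[ x\ll_E\sum_{p\le x}d_p\ll x. \]
Their lower bound comes from a theorem of Linnik type, which reaches only those $d$ below an unspecified small power of $x$. Under the Generalized Riemann Hypothesis (GRH), Kowalski \cite[\S3.2]{Kow06} evaluated the part of \eqref{eq:unfold} with $d\le x^{1/4}/\log x$. This part is $(\frac12+o(1))c_Ex$. For $d>x^{1/4}$ the error term supplied by GRH exceeds the main term, and we know of no better conditional lower bound.

Our main result improves on that conditional bound without any hypothesis, and it gives an upper bound within a factor of $3$ of \eqref{eq:conj}.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0>0$ with the following property. If $E/\Q$ has complex multiplication and $x>x_0(E)$, then
\[ \Big(\frac12+c_0\Big)c_Ex\le\sum_{p\le x}d_p\le2.74\,c_Ex. \]
\end{thm}

Since $c_E\ge3/(2\pi^2)$, the sum eventually exceeds $x/14$ for every CM curve. Thus the constant in the lower bound of \cite{FP15} can be taken independent of $E$.

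Theorem \ref{thm:main} rests on two results about division fields. The first gives, on average, essentially the range that GRH provides.

\begin{thm}\label{thm:BV}
Let $E/\Q$ have complex multiplication. For fixed $\eps,A>0$,
\[ \sum_{d\le x^{1/4-\eps}}d\,\bigg|\pi_E(x;d)-\frac{\Li(x)}{n_d}\bigg|\ll_{E,\eps,A}\frac{x}{(\log x)^A}. \]
\end{thm}

The second goes past that range.

\begin{thm}\label{thm:beyond}
There is an absolute constant $c_1>0$ with the following property. Let $E/\Q$ have complex multiplication, let $x>x_0(E)$, and let $x^{1/4}\le D\le x^{1/4+1/2000}$. Then at least $c_1D$ integers $d\in(D,2D]$ satisfy
\[ \pi_E(x;d)\ge\frac1{20}\cdot\frac{\Li(x)}{n_d}. \]
\end{thm}

In particular, $d_p>p^{1/4+1/2000}$ for infinitely many $p$. It also follows that the least prime splitting completely in $\Q(E[d])$ is at most $d^{4+\eps}$ for almost all $d$, and at most $d^{3.993}$ for a set of $d$ of positive lower density.

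Both theorems concern primes $\pi\equiv1\pmod d$ in the CM field. The difficulty is that rational integers are as sparse among the moduli of that field as squares are among the integers. For square moduli over $\Q$, the analogue of Theorem \ref{thm:BV} is due to Baker \cite{Bak17}, after work of Baier and Zhao \cite{BZ06}. A large sieve for $\Z[i]$ with rational moduli was found by Schlackow (see the introduction of \cite{Bai18}). Such an inequality is weakened by frequencies that cluster on lines. We show that these frequencies carry little weight when the residue class is rational.

The plan for Theorem \ref{thm:beyond} follows Merikoski's work \cite{Mer20} on square divisors of $p-1$: we combine the dispersion method of Zhang \cite{Zha14} and Polymath \cite{Pol14} with Harman's sieve \cite{Har07}. With sparse moduli, dispersion fails for products of two factors of nearly equal size. We close that gap by estimating the sixth moment of a matrix. This step was suggested by the trace computations of Helfgott and Radziwi\l\l\ \cite{HR21} and of \cite{Ope26}, though no result of those papers is used. Our minorant for the primes is built in the manner of Ford and Maynard \cite{FoM24}.

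Theorem \ref{thm:BV} is proved in \S\ref{sec:BV}, and the upper bound of Theorem \ref{thm:main} in \S\ref{sec:upper}. Theorem \ref{thm:beyond} and the lower bound occupy \S\S\ref{sec:typeII} and \ref{sec:lower}.

\subsection*{Notation}
The CM field is $K\subset\C$, with discriminant $\Delta$ and $w$ roots of unity. It has class number $1$, so $|\Delta|\le163$. The endomorphism ring of $E$ is $\Oo=\Z+f\Oo_K$, with $f\le3$. Congruences are taken in $\Oo_K$, and $\Phi(q)=\#(\Oo_K/q\Oo_K)^\times\ge\phi(q)^2$. A bar denotes a multiplicative inverse to the evident modulus, $z^*$ is the complex conjugate of $z$, and $\Nm z=zz^*$. Both $\ell$ and $p$ denote rational primes, and $\tau$ is the divisor function.

Put $\Ll=\log x$. We write $n\sim N$ for $N<n\le2N$ in summations, and $U\prec V$ if $U\ll_\eps x^\eps V$ for every $\eps>0$. Implied constants may depend on $E$ and on fixed parameters.

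Let $\langle z\rangle=(z-z^*)/\sqrt\Delta$ and $\ee(z)=\exp(2\pi i\langle z\rangle)$. The lattice $\Oo_K$ is self-dual for the pairing $\langle zz'\rangle$. We normalize area so that $\Oo_K$ has covolume $1$, and put $\widehat W(z)=\int_\C W(t)\ee(-zt)\,dt$. Poisson summation then reads
\begin{equation}\label{eq:poisson}
\sum_{\alpha\equiv c\ (\nu)}W\Big(\frac{\alpha}{\sqrt M}\Big)=\frac{M}{\Nm\nu}\sum_{h\in\Oo_K}\widehat W\Big(\frac{h\sqrt M}{\nu}\Big)\ee\Big(\frac{hc}{\nu}\Big).
\end{equation}
From now on $W$ is a fixed nonnegative Schwartz function such that $W\ge1$ on the unit disc and $\widehat W$ is supported in the unit disc.

By \emph{coefficients of size $(M,N)$} we mean sequences $a_\alpha,b_\beta$ on $\Oo_K$, supported on $0<\Nm\alpha\le M$ and $0<\Nm\beta\le N$, and bounded by fixed powers of $\tau(\alpha)\Ll$ and $\tau(\beta)\Ll$. It is always understood that $N\le M$ and $MN\asymp x$.

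\section{The proof of Theorem \ref{thm:BV}}\label{sec:BV}

\subsection{Preliminaries}
The theory of complex multiplication \cite[Chapter 10]{Lan87} attaches to $E$ a Hecke character $\psi$ and a positive integer $m$ with the following properties. For an ideal $\mathfrak a$ prime to $m$, the value $\psi(\mathfrak a)$ lies in $\Oo$ and generates $\mathfrak a$. If $\xi\equiv1\pmod m$, then $\psi(\xi\Oo_K)=\xi$. For a prime $\mathfrak p\nmid m$, the endomorphism $\psi(\mathfrak p)$ reduces to the Frobenius modulo $\mathfrak p$. Any multiple of $m$ serves equally well, and we take $m$ divisible by $6\Delta$ and by the primes of bad reduction.

Let $\Mm$ be the set of values of $\psi$ on the integral ideals prime to $m$. It is a monoid with unique factorization, and it is the preimage in $\Oo_K$ of a subgroup of $(\Oo_K/m\Oo_K)^\times$. We number its primes in order of increasing norm, and we write $\mu$ and $\Lambda$ for its M\"obius and von Mangoldt functions. Put $\Mm_d=\Mm\cap(1+d\Oo)$.

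\begin{lem}\label{lem:frob}
Let $d\ge3$ and $p\nmid m$. Then $\Mm_d$ has two elements of norm $p$ if $d\mid d_p$, and none otherwise. Consequently,
\begin{equation}\label{eq:frob}
\pi_E(x;d)=\tfrac12\#\{\text{primes }\pi\in\Mm_d:\Nm\pi\le x\}+O(1+\sqrt x/d).
\end{equation}
\end{lem}

\begin{proof}
If $p$ is inert, it is supersingular, and $d_p$ divides $\gcd(p-1,p+1)=2$. If $p$ splits, then $d\mid d_p$ if and only if the Frobenius lies in $1+d\Oo$ \cite[Lemma 2.1]{FP15}, and this applies to both primes above $p$. The error term in \eqref{eq:frob} accounts for the divisors of $m$ and for the primes of degree $2$, which are unit multiples of rational integers.
\end{proof}

Let $t(d)$ be the number of classes $\alpha$ mod $m$ with $\alpha\in\Oo$ and $1+d\alpha\in\Mm$, and put
\[ \kappa(d)=\frac{w\,t(d)}{2\Phi(m)}\prod_{\ell\mid(d,m)}\Big(1-\frac1\ell\Big). \]
This function has period $m$. Let $\kappa_0$ be its mean value.

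\begin{lem}\label{lem:constant}
We have $n_d\le2d^2$, and \eqref{eq:cE} holds with
\[ 2c_E=\kappa_0\prod_{\ell\nmid m}\bigg(1+\frac{\leg\Delta\ell}{\ell\big(\ell-\leg\Delta\ell\big)}\bigg),\qquad \frac3{2\pi^2}\le c_E<3. \]
\end{lem}

\begin{proof}
The first claim holds because $\mathrm{Gal}(K(E[d])/K)$ embeds in $(\Oo/d\Oo)^\times$. Let $d\ge3$. The set $\Mm_d$ consists of $t(d)$ reduced classes mod $dm$, and each contains asymptotically $w\Li(x)/\Phi(dm)$ prime elements of norm at most $x$. So \eqref{eq:frob} gives $1/n_d=w\,t(d)/(2\Phi(dm))$, that is,
\[ \frac{d\phi(d)}{n_d}=\kappa(d)\prod_{\ell\mid d,\ \ell\nmid m}\bigg(1+\frac{\leg\Delta\ell}{\ell-\leg\Delta\ell}\bigg). \]
Expanding the product and summing over $d\le t$ gives $2c_Et+O(t^{1/2})$, with $c_E$ as stated. Partial summation yields \eqref{eq:cE}. Since $\Mm_d\subset1+d\Oo_K$, we also have $1/n_d\le w/(2\Phi(d))\le3/\phi(d)^2$. The two bounds for $n_d$ show that $3/\pi^2\le2c_E\le3\zeta(2)\zeta(3)/\zeta(6)<6$.
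\end{proof}

Let $q$ be a positive integer and $\chi$ a character of $(\Oo_K/q\Oo_K)^\times$. The divisors $k$ of $q$ for which $\chi$ is trivial on the classes $\equiv1\pmod k$ are closed under taking greatest common divisors. Call the least of them the \emph{level} of $\chi$. Let $X_k$ be the sum of the characters mod $k$ of level $k$. By orthogonality and M\"obius inversion,
\begin{align}
\one_{\xi\equiv1\,(q)}&=\frac{\one_{(\xi,q)=1}}{\Phi(q)}\sum_{k\mid q}X_k(\xi),\label{eq:levels}\\
X_k(\xi)&=\one_{(\xi,k)=1}\sum_{n\mid k}\mu(k/n)\Phi(n)\one_{\xi\equiv1\,(n)}.\label{eq:Xk}
\end{align}

A character $\chi$ mod $k$ defines a ray class character $\chi\circ\psi$ mod $km$. Say that $\chi$ is \emph{trivial on $\Mm$} if $\chi\circ\psi$ is principal. In that case the level of $\chi$ divides $m$, because $\Mm$ contains all $\xi\equiv1\pmod m$. The Siegel--Walfisz theorem for $K$ \cite{Gol70} states that for fixed $B,C$ and $k\le(\log t)^B$,
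\begin{equation}\label{eq:SW}
\sum_{\substack{\pi\in\Mm\text{ prime}\\ \Nm\pi\le t}}\chi(\pi)=\one_{\chi\text{ trivial on }\Mm}\,\Li(t)+O\big(t(\log t)^{-C}\big).
\end{equation}

\begin{lem}\label{lem:typeI}
Suppose that $k\mid q$, $k\nmid m$ and $q\le x$. Uniformly for $c\in\Oo_K$ and $t>0$,
\[ \sum_{\substack{\alpha\in\Mm,\ (\alpha,q)=1\\ \Nm\alpha\le t}}X_k(c\alpha)\prec k\sqrt t+k^2. \]
\end{lem}

\begin{proof}
We may assume $(c,k)=1$. No character of level $k$ is trivial on $\Mm$, so we are summing a periodic function of mean zero over a disc. Insert \eqref{eq:Xk}, detect $(\alpha,q)=1$ by M\"obius inversion, and split $\Mm$ into classes mod $m$. This gives $\prec1$ terms. Each has a coefficient of size at most $n^2$, for some $n\mid k$, and counts the points of the disc in a coset of an ideal contained in $n\Oo_K$. Such a count equals its area approximation up to $O(1+\sqrt t/n)$, and the area terms cancel.
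\end{proof}

We shall often \emph{separate variables}, in the following standard sense (see \cite[Chapter 3]{Har07}). Let $a,b\le x^2$ be positive integers. By Perron's formula, the indicator of a condition $ab\le t$ or $a<b$ equals, up to $O(x^{-10})$, an integral of products of a bounded function of $a$ and a bounded function of $b$, against a measure of total variation $O(\Ll)$.

\subsection{A bilinear estimate}
For $\gamma\in K/\Oo_K$, let $h(\gamma)$ be the least value of $|\lambda|$ over nonzero $\lambda\in\Oo_K$ with $\ee(\lambda\gamma)=1$. The next lemma is a large sieve inequality that keeps track of this quantity.

\begin{lem}\label{lem:LS}
Let $M,Q\ge1$, and let $\gamma$ run over the points of $K/\Oo_K$ of order at most $Q$. For any complex numbers $c_\gamma$,
\[ \sum_{\Nm\alpha\le M}\Big|\sum_\gamma c_\gamma\ee(\gamma\alpha)\Big|^2\ll\sum_\gamma\Big(M+Q^3+\frac{Q^2\sqrt M}{h(\gamma)}\Big)|c_\gamma|^2. \]
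\end{lem}

\begin{proof}
Lift each $\gamma$ to $K$. Insert the weight $W(\alpha/\sqrt M)$, expand the square, and apply Poisson summation. The left side is then $\ll M\sum_\gamma n(\gamma)|c_\gamma|^2$, where $n(\gamma)$ counts the primitive vectors $(k,\beta)\in\Z\times\Oo_K$ with $1\le k\le Q$ and $|\beta/k-\gamma|\le M^{-1/2}$. These vectors lie in the convex body
\[ \{(k,\beta)\in\R\times\C:\ |k|\le Q,\ |\beta-k\gamma|\le Q/\sqrt M\}, \]
of volume $\asymp Q^3/M$, and one of them is a multiple of $(1,\gamma)$.

If the lattice points of a symmetric convex body span the space, their number is $\ll$ the volume divided by the covolume. So if our vectors span $\R\times\C$, then $n(\gamma)\ll Q^3/M$. If they span a line, then $n(\gamma)=1$. Otherwise they span a plane $\langle\lambda\beta\rangle=jk$, with $(j,\lambda)\in\Z\times\Oo_K$ primitive. As the plane contains $(1,\gamma)$, we have $j=\langle\lambda\gamma\rangle$, and hence $|\lambda|\ge h(\gamma)$. The shear $(k,\beta)\mapsto(k,\beta-k\gamma)$ preserves volume and takes the plane to $\langle\lambda\beta\rangle=0$. After this shear, the lattice in the plane has covolume $\asymp|\lambda|$, and the section of the body has area $\asymp Q^2/\sqrt M$. Thus $n(\gamma)\ll Q^2/(\sqrt M\,h(\gamma))$.
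\end{proof}

\begin{prop}\label{prop:small}
Fix $\eps,B>0$. For coefficients of size $(M,N)$ with $N\gg x^{1/4}$,
\[ \sum_{\Ll^B<k\le x^{1/4-\eps}}\frac1k\max_{c\in\Z}\Big|\sum_{\alpha,\beta}a_\alpha b_\beta X_k(c\alpha\beta)\Big|\ll x\Ll^{O(1)-B/2}. \]
Here and below, exponents written $O(1)$ do not depend on $B$.
\end{prop}

\begin{proof}
Consider the terms with $k\sim Q$. For each $k$ choose a maximizing $c$, which we may take prime to $k$, and put $F_k(\alpha)=\sum_\beta b_\beta X_k(c\alpha\beta)$. By Cauchy--Schwarz, it is enough to show that whenever $|\zeta_k|=1$,
\begin{equation}\label{eq:smallgoal}
\sum_{\Nm\alpha\le M}\Big|\sum_k\zeta_kF_k(\alpha)\Big|^2\ll MN^2Q^2\big(Q^{-1}+x^{-\eps/2}\big)\Ll^{O(1)}.
\end{equation}

Let $\chi$ mod $k$ have level $k$, and let the order $n$ of $\gamma$ be a proper divisor of $k$. Then $\sum_{\alpha\bmod k}\chi(\alpha)\ee(-\gamma\alpha)=0$, as one sees on multiplying $\alpha$ by a reduced class $\equiv1\pmod n$ at which $\chi\ne1$. Hence $\zeta_kF_k(\alpha)=\sum c_\gamma\ee(\gamma\alpha)$, with $\gamma$ running over the points of order exactly $k$. Parseval's identity and the orthogonality of the characters mod $k$ give
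\[ \sum_\gamma|c_\gamma|^2\le\sum_{k\sim Q}\ \sum_{\chi\bmod k}\Big|\sum_\beta b_\beta\chi(\beta)\Big|^2\ll Q(Q^2+N)N\Ll^{O(1)}. \]
Put $H=\sqrt M/(Qx^\eps)$ and $V(\lambda)=\sum_{\ee(\lambda\gamma)=1}|c_\gamma|^2$. By Lemma \ref{lem:LS}, the left side of \eqref{eq:smallgoal} is
\begin{equation}\label{eq:twoterms}
\ll(M+x^\eps Q^3)\,Q(Q^2+N)N\Ll^{O(1)}+Q^2\sqrt M\sum_{0<|\lambda|\le H}\frac{V(\lambda)}{|\lambda|}.
\end{equation}
The first term is acceptable, since $Q/N$, $x^\eps Q^2/M$ and $x^\eps Q^4/(MN)$ are all $O(x^{-\eps})$.

For the second term, observe that
\[ V(\lambda)=\sum_k\frac1{k^3}\sum_{\alpha\bmod k}\ \sum_{t\in\Z/k\Z}F_k(\alpha)F_k(\alpha+t\lambda)^*, \]
and that the $k$th summand is the mean square of $k^{-1}\sum_tF_k(\alpha+t\lambda)$. By \eqref{eq:Xk}, we have $F_k(\alpha)\prec\sum_{n\mid k}n^2\#\{\beta:c\alpha\beta\equiv1\ (n)\}$. Applying Cauchy--Schwarz to the sum on $n$, and noting that each $n$ divides $O(Q/n)$ values of $k$, we obtain
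\[ V(\lambda)\prec Q\sum_{n\le2Q}\#\{(\beta_1,\beta_2,t):\ t\in\Z/n\Z,\ \overline{\beta_2}-\overline{\beta_1}\equiv t\lambda\ (n)\}. \]
Here $0<\Nm\beta_i\le N$, and we have absorbed $c$ into $t$. This is where we use that $c$ is rational.

Given $\beta_1,\beta_2$ and $n$, there are at most $e(\lambda)$ values of $t$, where $e(\lambda)$ is the largest rational integer dividing $\lambda$. If there is one, then $n$ divides the integer
\[ I=\Nm\beta_1\,\langle\lambda^*\beta_2^*\rangle-\Nm\beta_2\,\langle\lambda^*\beta_1^*\rangle. \]
The pairs with $I\ne0$ give $\prec N^2$ triples $(\beta_1,\beta_2,n)$. We claim that there are $\prec N$ pairs with $I=0$. Put $j=\langle\lambda^*\beta_1^*\rangle$. If $j=0$, both $\beta_i$ lie on the line $\R\lambda^*$, which allows $O(N)$ pairs. If $j\ne0$, the equation $I=0$ can be written as
\[ (j\sqrt\Delta\,\beta_2-\lambda^*\Nm\beta_1)(j\sqrt\Delta\,\beta_2^*+\lambda\Nm\beta_1)=-(\Nm\beta_1)^2\Nm\lambda, \]
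and the divisor bound leaves $\prec1$ choices of $\beta_2$ for each $\beta_1$.

Thus $V(\lambda)\prec e(\lambda)Q(N^2+QN)\ll e(\lambda)QN^2$. Since $\sum_{0<|\lambda|\le H}e(\lambda)/|\lambda|\prec H$, the second term of \eqref{eq:twoterms} is $\prec MN^2Q^2x^{-\eps}$. This proves \eqref{eq:smallgoal}.
\end{proof}

\subsection{Completion of the proof}
The terms $d\le2$ are covered by the prime ideal theorem. Let $d\ge3$ and $q=df$. Then $\Mm_d$ is the part of $\Mm$ lying in the reduced classes among $c=1+jd$ mod $q$, where $0\le j<f$. By \eqref{eq:levels}, the number of primes of $\Mm$ of norm at most $x$ in such a class is
\[ \frac1{\Phi(q)}\sum_{k\mid q}\ \sum_{\Nm\pi\le x}X_k(\bar c\pi)+O(\Ll). \]
This error and the one in \eqref{eq:frob} contribute $O(x^{3/4})$ to the sum in Theorem \ref{thm:BV}.

For $k\le\Ll^B$ we use \eqref{eq:SW}. The characters trivial on $\Mm$ contribute to $\pi_E(x;d)$ a multiple of $\Li(x)$ whose coefficient does not depend on $x$. Letting $x\to\infty$ with $d$ fixed identifies that coefficient as $1/n_d$.

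For larger $k$, note that $\sum_{q\le x,\,k\mid q}q/\Phi(q)\ll\Ll^2/k$. Put $Q=3x^{1/4-\eps}$. By partial summation, it remains to show that uniformly for $t\le x$,
\[ \sum_{\Ll^B<k\le Q}\frac1k\max_{c\in\Z}\Big|\sum_{\xi\in\Mm,\ \Nm\xi\le t}\Lambda(\xi)X_k(c\xi)\Big|\ll x\Ll^{O(1)-B/2}. \]
(Proper prime powers contribute $\prec Q^2\sqrt x$, as do the $\xi$ with $\Nm\xi\le x^{1/4}$.) Apply Vaughan's identity in $\Mm$, with both parameters equal to $x^{1/4}$. In the linear sums we have $\xi=\alpha\beta$ with $\Nm\beta\le x^{1/2}$, and $\alpha$ has coefficient $1$ or $\log\Nm\alpha$. By Lemma \ref{lem:typeI}, they contribute $\prec Qx^{3/4}+Q^2x^{1/2}\ll x^{1-\eps}$. In the bilinear sum both variables have norm greater than $x^{1/4}$. After a dyadic splitting and a separation of variables, Proposition \ref{prop:small} applies with $\eps/2$ in place of $\eps$. Taking $B$ large proves Theorem \ref{thm:BV}. \qed

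\medskip
Combining Theorem \ref{thm:BV} with \eqref{eq:cE} gives
\begin{equation}\label{eq:half}
\sum_{d\le x^{1/4-\eps}}\phi(d)\pi_E(x;d)=\big(\tfrac12-2\eps+o(1)\big)c_Ex.
\end{equation}

\section{The upper bound in Theorem \ref{thm:main}}\label{sec:upper}

\subsection{Preliminaries}
Freiberg and Pollack prove in \cite[\S2.2]{FP15} that, uniformly for $D\ge2$,
\begin{equation}\label{eq:FP}
\sum_{d\sim D}\phi(d)\pi_E(x;d)\ll x/\Ll.
\end{equation}
We use this only near the ends of the range $x^{1/4}<d\le x^{1/2}$. In between, we sift the numbers $\Nm(1+d\alpha)$, letting both $d$ and $\alpha$ vary.

Fix a small $\eps>0$. Let $D=x^\theta$ with $\frac14\le\theta\le\frac12-\eps$, and put
\[ R=\frac{\sqrt x}{D},\qquad\sigma(\theta)=\max\Big\{\theta,\frac{2(1-\theta)}3\Big\},\qquad L=x^{\sigma(\theta)-\eps}. \]
Fix nonzero, nonnegative, smooth, compactly supported functions $W_1$ on $(0,\infty)$ and $W_2$ on $\C$, with $W_2$ radial. Let $d\in\Z$ and $\alpha\in\Oo_K$ run through fixed classes mod $m$, and give the pair $(d,\alpha)$ the weight $W_1(d/D)W_2(\alpha/R)$. Put
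\[ V=m^{-3}\widehat W_1(0)\widehat W_2(0)DR^2\asymp x^{1-\theta}. \]
For squarefree $n$ prime to $m$, let $g(n)$ be the proportion of pairs $(d,\alpha)$ mod $n$ with $n\mid\Nm(1+d\alpha)$. Write the total weight of the pairs with $n\mid\Nm(1+d\alpha)$ as $g(n)V+r_n$.

\begin{lem}\label{lem:level}
We have $\sum_{n\le L}|r_n|\prec Vx^{-\eps/2}$, the sum being over squarefree $n$ prime to $m$.
\end{lem}

\begin{proof}
By inclusion--exclusion, $\one_{n\mid\Nm\xi}$ is a signed sum of $\prec1$ functions $\one_{\nu\mid\xi}$ with $\nu\Oo_K\cap\Z=n\Z$. For such a $\nu$, we have $\nu\mid1+d\alpha$ if and only if $d\equiv b\pmod n$ and $\alpha\equiv-\bar b\pmod\nu$ for some $b\in(\Z/n\Z)^\times$. By Poisson summation in both variables, these pairs have total weight
\[ \frac{DR^2}{m^3n\Nm\nu}\sum_{k\in\Z}\sum_{h\in\Oo_K}\widehat W_1\Big(\frac{kD}{mn}\Big)\widehat W_2\Big(\frac{hR}{m\nu}\Big)S_{k,h}. \]
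Here $S_{k,h}$ is a root of unity times a classical Kloosterman sum mod $n$, one of whose arguments is $k\bar m$. Weil's bound gives $S_{k,h}\prec n^{1/2}(k,n)^{1/2}$. Since $\Nm\nu\ge n$, the terms with $k\ne0$ contribute $\prec n^{1/2}(1+R^2/n)$. If $n\le Dx^{-\eps}$, they contribute $O(x^{-10})$, by the decay of $\widehat W_1$.

The terms with $k=0$ add up to $\widehat W_1(0)D/(mn)$ times the sum of $W_2(\alpha/R)$ over those $\alpha\in\Z+\nu\Oo_K$ that are prime to $\nu$ and lie in the given class mod $m$. M\"obius inversion turns this into $\prec1$ sums over cosets of sublattices of $\Oo_K$. Each of these equals its area approximation up to $O(R)$, and the area terms combine to give $g(n)V$.

The sum of the $|r_n|$ is therefore $\prec DR$ when $\theta\ge\frac25$, and $\prec DR+L^{3/2}+R^2L^{1/2}$ otherwise. These bounds suffice, because $R\ge x^\eps$ and $L^{1/2}\le Dx^{-\eps/2}$, while $L^{3/2}=x^{1-\theta-3\eps/2}$ for $\theta\le\frac25$.
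\end{proof}

\subsection{Applying the sieve}
Enlarge $m$ so that it is divisible by every prime up to $1/\eps$. Then $\kappa_0=(2+O(\eps))c_E$ by Lemma \ref{lem:constant}. (The constants in $O(\eps)$ do not depend on $m$.) Choose $W_1\ge1$ on $[1,1+\eps]$ and $W_2\ge1$ on $|z|\le1+\eps$, with
\[ \widehat W_1(0)=(1+O(\eps))\eps,\qquad\widehat W_2(0)=(1+O(\eps))\frac{2\pi}{\sqrt{|\Delta|}}. \]
The function $g$ is multiplicative, and
\[ 1-g(\ell)=\frac1\ell+\Big(1-\frac1\ell\Big)\frac{\Phi(\ell)}{\ell^2}=\Big(1-\frac1\ell\Big)\bigg(1-\frac{\leg\Delta\ell}{\ell}\bigg)\big(1+O(\ell^{-2})\big). \]
So the sieve has dimension $1$. By the linear sieve \cite[Theorem 11.13]{FI10}, the pairs for which $\Nm(1+d\alpha)$ has no prime factor $\ell<\sqrt L$ with $\ell\nmid m$ have total weight at most
\[ (e^{\gamma_0}+o(1))V\prod_{\ell<\sqrt L,\ \ell\nmid m}(1-g(\ell))+\sum_{n\le L}|r_n|=(1+O(\eps))\frac{2\eps wx}{m\Phi(m)D\log L}. \]
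Here $\gamma_0$ is Euler's constant. We have used Lemma \ref{lem:level}, Mertens' theorem, and the class number formula $L(1,\leg\Delta\cdot)=2\pi/(w\sqrt{|\Delta|})$.

Let $D<d\le(1+\eps)D$. A prime $p$ counted by $\pi_E(x;d)$ satisfies $p\ge(d-1)^2>\sqrt L$. By Lemma \ref{lem:frob}, it gives two surviving pairs $(d,\alpha)$, each of weight at least $1$, with $\alpha$ in one of $t(d)$ classes mod $m$. Also $\phi(d)\le(1+\eps)D\prod_{\ell\mid(d,m)}(1-1/\ell)$. Summing over the classes of $d$ and $\alpha$, we find that
\[ \sum_{D<d\le(1+\eps)D}\phi(d)\pi_E(x;d)\le(1+O(\eps))\frac{2\eps\kappa_0x}{\log L}=(1+O(\eps))\frac{4c_Ex}{\sigma(\theta)}\cdot\frac{\log(1+\eps)}{\Ll}. \]

Now sum over $D=x^{1/4}(1+\eps)^i\le x^{1/2-\eps}$, and add \eqref{eq:half}. By \eqref{eq:FP}, the values of $d$ not yet covered contribute $O(\eps x)$. Letting $\eps\to0$ gives
\[ \limsup_{x\to\infty}\frac1{c_Ex}\sum_{p\le x}d_p\le\frac12+\int_{1/4}^{2/5}\frac{6\,d\theta}{1-\theta}+\int_{2/5}^{1/2}\frac{4\,d\theta}{\theta}=\frac12+10\log\frac54=2.731\ldots, \]
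which proves the upper bound.

\section{Bilinear estimates for the proof of the lower bound}\label{sec:typeII}

\subsection{The main estimate and a reduction}
Put $y=x^{1/100000}$. Let $\Dd$ be the set of squarefree integers $d$ with $x^{1/4}<d\le2x^{0.2505}$ that have
\begin{itemize}
\item no prime factor $\le163$,
\item a prime factor in $(x^{1/150},x^{1/100}]$, and
\item at least $10^4$ prime factors in $(y,y^2]$.
\end{itemize}
For a fixed $B>0$, define
\begin{equation}\label{eq:Theta}
\Theta_d(\xi)=\one_{\xi\equiv1\,(d)}-\frac{\one_{(\xi,d)=1}}{\Phi(d)}\sum_{\substack{k\mid d\\k\le\Ll^B}}X_k(\xi)=\frac{\one_{(\xi,d)=1}}{\Phi(d)}\sum_{\substack{k\mid d\\k>\Ll^B}}X_k(\xi).
\end{equation}
This section is devoted to the following result.

\begin{prop}\label{prop:typeII}
For coefficients of size $(M,N)$ with $N\gg x^{0.44}$,
\[ \sum_{d\in\Dd}d\,\Big|\sum_{\alpha,\beta}a_\alpha b_\beta\Theta_d(\alpha\beta)\Big|\ll x\Ll^{O(1)-B/2}. \]
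\end{prop}

We factor each $d\in\Dd$ as $d=rq$, in one of two ways.
\begin{enumerate}
\item[(I)] If $M\ge d^2y^2$, take for $q$ a product of primes in $(y,y^2]$ with $y\le qN/d^2\le y^3$. This is possible because $1\ll d^2/N\ll x^{0.061}$ and $y^{10^4}=x^{0.1}$.
\item[(II)] If $M<d^2y^2$, take for $q$ a prime in $(x^{1/150},x^{1/100}]$.
\end{enumerate}
In both cases $r\ll x^{1/4}/y$, and every divisor of $d$ up to $\Ll^B$ divides $r$. Setting
\[ \eta_q(\xi)=\one_{\xi\equiv1\,(q)}-\frac{\one_{(\xi,q)=1}}{\Phi(q)}, \]
we therefore have
\[ \Theta_d(\xi)=\one_{\xi\equiv1\,(r)}\,\eta_q(\xi)+\frac{\one_{(\xi,d)=1}}{\Phi(d)}\sum_{k\mid r,\ k>\Ll^B}X_k(\xi). \]

In the second term write $d=jk$, so that $d/\Phi(d)\ll\Ll/(jk)$. For each $j$, absorb the condition $(\alpha\beta,j)=1$ into the coefficients and apply Proposition \ref{prop:small}. The resulting contribution is $O(x\Ll^{O(1)-B/2})$.

For the first term, split $r$ and $q$ dyadically. With $D=RQ$, it suffices to prove that
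\begin{equation}\label{eq:goal}
\Sigma:=\sum_{r\sim R}\sum_{q\sim Q}\zeta_{r,q}\sum_{\alpha\beta\equiv1\,(r)}a_\alpha b_\beta\,\eta_q(\alpha\beta)\prec\frac{x}{Dy^{1/2}},
\end{equation}
where $|\zeta_{r,q}|\le1$ and $\zeta_{r,q}$ is supported on the pairs arising from one of (I) and (II). Note that $x^{1/4}\ll D\ll x^{0.2505}$, and hence $N\ll D^2$.

Both cases use Weil's bound for Kloosterman sums over finite fields. With the Chinese remainder theorem, it gives
\begin{equation}\label{eq:weil}
\Big|\sum_{c\in(\Oo_K/n\Oo_K)^\times}\ee\Big(\frac{ac+b\bar c}{n}\Big)\Big|\le\tau(n)^2\,n\,\Nm\big((a,b,n)\big)^{1/2}\le\tau(n)^2\,n\,(\Nm b,n)
\end{equation}
for $a,b\in\Oo_K$ and squarefree integers $n$ prime to $\Delta$.

\subsection{Factors of unequal size}
In case (I),
\begin{equation}\label{eq:caseI}
y\ll\frac N{R^2Q}\ll y^3\qquad\text{and}\qquad M\gg D^2y^2.
\end{equation}
By Cauchy--Schwarz, $|\Sigma|^2\prec RM\Sigma_1$, where
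\[ \Sigma_1=\sum_r\sum_\alpha W\Big(\frac\alpha{\sqrt M}\Big)\Big|\sum_q\zeta_{r,q}\sum_{\beta:\ \alpha\beta\equiv1\,(r)}b_\beta\,\eta_q(\alpha\beta)\Big|^2. \]
So we must show that $\Sigma_1\prec T/y$, where $T=MN^2/(R^3Q^2)$.

Let $P_r$ be the product of the primes in $(y,y^2]$ not dividing $r$. Consider the reduced classes $c$ mod $rP_r$ with $c\equiv1\pmod r$. On this set, let $\sigma_r$ be the point mass at $1$ minus the uniform probability measure. Then
\[ \one_{\xi\equiv1\,(r)}\,\eta_q(\xi)=\int\one_{\xi\equiv c\,(rq)}\,d\sigma_r(c). \]
Expanding the square in $\Sigma_1$, we are led to sum $W(\alpha/\sqrt M)$ over the solutions of
\[ \alpha\beta_1\equiv c_1\pmod{rq_1},\qquad\alpha\beta_2\equiv c_2\pmod{rq_2}. \]
Write $g=(q_1,q_2)$, $q_i=gt_i$ and $s=rg$, so that $st_1t_2$ is squarefree. There is a solution if and only if $(\beta_i,st_i)=1$ for $i=1,2$ and
\begin{equation}\label{eq:compat}
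c_1\beta_2\equiv c_2\beta_1\pmod s.
\end{equation}
In that case, \eqref{eq:poisson} evaluates the sum on $\alpha$ as
\begin{equation}\label{eq:dual}
\frac M{(st_1t_2)^2}\sum_h\widehat W\Big(\frac{h\sqrt M}{st_1t_2}\Big)\Psi,\qquad\Psi=\ee\Big(\frac{hc_1\overline{\beta_1t_2}}{st_1}+\frac{hc_2\overline{\beta_2st_1}}{t_2}\Big).
\end{equation}
We take $\Psi=0$ when the inverses do not exist. Since $N\gg R^2Q\gg R^2g$, the number of pairs $(\beta_1,\beta_2)$ satisfying \eqref{eq:compat} is
\begin{equation}\label{eq:pairs}
\ll N\Big(1+\frac N{R^2g^2}\Big)\ll\frac{N^2}{R^2g}=:P.
\end{equation}

Consider first $h=0$. If $g=1$, this term does not depend on $c_1$ or $c_2$, so it integrates to zero. Otherwise $g>y$. By \eqref{eq:pairs} and \eqref{eq:caseI}, the total contribution is
\[ \prec R\sum_{y<g\le2Q}\frac{Q^2}{g^2}\cdot\frac{Mg^2}{R^2Q^4}\cdot N\Big(1+\frac N{R^2g^2}\Big)\ll T\Big(\frac{R^2Q}N+\frac1y\Big)\ll\frac Ty. \]

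In the remaining terms, $0<\Nm h\ll H/g^2$, where $H=R^2Q^4/M$. From \eqref{eq:caseI},
\begin{equation}\label{eq:H}
y\ll\frac HQ\ll\frac{y^3D^4}x,\qquad\frac H{Q^2}\ll y^{-2}.
\end{equation}
Fix $g$, and for each $r$ fix the $c_1,c_2$ that give the largest contribution. Put $U_0=y^2H/Q$. Factor each $t_2$ as $uv$, taking $u=t_2$ if $t_2\le U_0$, and $U_0\le u\le y^2U_0$ otherwise. Write $t$ for $t_1$, and let $\mathcal E$ be the contribution of the terms with $u\sim U$. Then
\begin{equation}\label{eq:U}
\min\{U_0,Q/g\}\ll U\ll y^2U_0.
\end{equation}
It is enough to prove that $\mathcal E\prec T/(gy)$.

There are $O(RQ/(gU))$ pairs $(r,v)$, and $O(J)$ triples $(h,t,u)$, where $J=HQU/g^3$. The factor in front of the sum in \eqref{eq:dual} is $O(g^2/H)$. Apply Cauchy--Schwarz with $r,v,\beta_1,\beta_2$ outside and $h,t,u$ inside. This gives
\begin{equation}\label{eq:secondCS}
|\mathcal E|^2\prec\frac{g^4}{H^2}\cdot\frac{RQP}{gU}\sum_{r,v}\ \sum_{h,t,u}\ \sum_{h',t',u'}|\mathcal W|,
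\end{equation}
where $stuv$ and $st'u'v$ are squarefree and prime to $\Delta$, and
\[ \mathcal W=\sum_{c_1\beta_2\equiv c_2\beta_1\,(s)}W\Big(\frac{\beta_1}{\sqrt N}\Big)W\Big(\frac{\beta_2}{\sqrt N}\Big)\Psi\,(\Psi')^*. \]
Here $\Psi'$ is $\Psi$ with $(h,t,u)$ replaced by $(h',t',u')$.

Put $\lambda=ht'u'-h'tu$. By the divisor bound, $\lambda=0$ for $\prec J$ sextuples, and for these we use $\mathcal W\ll P$.

Suppose that $\lambda\ne0$. Apart from the smooth weights, the summand of $\mathcal W$ is periodic in $\beta_1$ modulo $s[t,t']$ and in $\beta_2$ modulo $sv[u,u']$. Both moduli have norm $\gg D^2\gg N$. By Poisson summation in $\beta_1$ and $\beta_2$, it follows that $\mathcal W$ is bounded by a constant times the largest of the complete sums twisted by additive characters.

Each complete sum is a product of Kloosterman sums. There is one for each prime dividing $s$, where $\beta_2$ is determined by $\beta_1$. There is one in $\beta_1$ for each prime dividing $[t,t']$, and one in $\beta_2$ for each prime dividing $v[u,u']$. In these sums, the coefficient of the inverted variable is an invertible multiple of
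\begin{itemize}
\item $\lambda$, at the primes dividing $r$ or $v$;
\item $h$, at the primes dividing $t$ but not $t'$, or $u$ but not $u'$;
\item $h'$, at the primes dividing $t'$ but not $t$, or $u'$ but not $u$.
\end{itemize}
We apply \eqref{eq:weil} to these factors, and we bound those belonging to $g$, $(t,t')$ and $(u,u')$ trivially. The result is
\[ \mathcal W\prec rg^2tt'uu'v\cdot(\Nm\lambda,r)(\Nm\lambda,v)(\Nm h,t)(\Nm h,u)(\Nm h',t')(\Nm h',u'). \]
Now $rg^2tt'uu'v\ll RQ^3U/g$. Also $\sum_{n\le z}(a,n)\le z\tau(a)$ for $a\ge1$. Summing first on $r,v$ and then on $t,u,t',u'$, we see that the greatest common divisors cost only a factor $\prec1$.

The multiple sum in \eqref{eq:secondCS} is thus $\prec\frac{RQ}{gU}(JP+J^2RQ^3U/g)$. Substituting the values of $J$, $P$ and $T$, we arrive at
\[ \frac{|\mathcal E|^2}{T^2}\prec\frac H{g^3QU}+\frac{H^2D^3U}{g^6N^2}. \]
The first term is $O(g^{-2}y^{-2})$, by \eqref{eq:H} and \eqref{eq:U}. For the second, we have $H\asymp D^2Q^2N/x$, $Q\ll y^3D^2/N$ and $U\ll y^7D^4/x$. Hence
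\[ \frac{H^2D^3U}{N^2}\ll\frac{y^{19}D^{19}}{x^3N^4}\ll y^{19}x^{4.7595-4.76}=y^{-31}. \]
Therefore $\mathcal E\prec T/(gy)$, and \eqref{eq:goal} holds in case (I).

\subsection{Factors of nearly equal size}
In case (II), the numbers $q$ are prime, and
\[ x^{1/150}\ll Q\ll x^{1/100},\qquad R^2\ll N\ll D^2,\qquad M\ll D^2y^2. \]
Fix $r$, and let $\Sigma(r)$ be its contribution to $\Sigma$. Let $W_0\colon\C\to[0,1]$ be smooth, compactly supported, and equal to $1$ on the unit disc. Define matrices with rows indexed by $\alpha$ and columns by $\beta$:
\[ G_q(\alpha,\beta)=W_0\Big(\frac\alpha{\sqrt M}\Big)W_0\Big(\frac\beta{\sqrt N}\Big)\one_{\alpha\beta\equiv1\,(r)}\,\eta_q(\alpha\beta),\qquad G=\sum_q\zeta_{r,q}G_q. \]
The matrix $G$ is a direct sum of $\Phi(r)$ blocks, one for each reduced class of $\beta$ mod $r$. Each block has $O(M/R^2)$ rows and $O(N/R^2)$ columns. So $\Sigma(r)$ is $\prec x^{1/2}R^{-2}$ times the sum of the operator norms of the blocks. By H\"older's inequality,
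\begin{equation}\label{eq:holder}
\Sigma(r)\prec x^{1/2}\big(R^{-2}\tr\,(G^*G)^3\big)^{1/6}.
\end{equation}
Expand the trace as a sum over $(q_1,\dots,q_6)$ of bounded multiples of
\begin{equation}\label{eq:word}
\tr(G_{q_1}^*G_{q_2}G_{q_3}^*G_{q_4}G_{q_5}^*G_{q_6}).
\end{equation}

The absolute row sums of $G_q$ are $\ll1+N/D^2\ll1$, and its absolute column sums are $\ll1+M/D^2\ll y^2$. So $G_q$ has operator norm $O(y)$, and \eqref{eq:word} is always $O(Ny^6)$. We use this bound for the $O(Q^3)$ tuples in which every prime occurs at least twice.

Now suppose that some prime occurs exactly once. Let $s$ be the product of the distinct $q_i$, so that $Q^2\le s\ll Q^6$. The trace \eqref{eq:word} is a sum over $\alpha_1,\alpha_2,\alpha_3$ and $\beta_1,\beta_2,\beta_3$ with $\alpha_i\beta_j\equiv1\pmod r$ for all $i,j$. Fix the differences $\alpha_i-\alpha_1$ and $\beta_j-\beta_1$. They are multiples of $r$, so there are $O((MN/R^4)^2)=O(Q^8)$ choices. What remains has the form
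\begin{equation}\label{eq:base}
\sum_{\alpha\beta\equiv1\,(r)}W_3\Big(\frac\alpha{\sqrt M}\Big)W_4\Big(\frac\beta{\sqrt N}\Big)F(\alpha,\beta).
\end{equation}
Here $W_3,W_4$ have uniformly bounded supports and derivatives, and $F$ is a product of translates of the six functions $\eta_{q_i}(\alpha\beta)$.

We have $|\eta_q|\le1$. Moreover, the sum of $\eta_q(\alpha\beta)$ over $\alpha,\beta$ mod $q$ is zero, and the sum of its absolute value is at most $2q^2$. As one prime occurs only once, the Chinese remainder theorem gives
\[ \sum_{\alpha,\beta\bmod s}F(\alpha,\beta)=0,\qquad\sum_{\alpha,\beta\bmod s}|F(\alpha,\beta)|\ll s^2. \]
Apply Poisson summation mod $rs$ to both variables of \eqref{eq:base}. The zero frequency vanishes. Put $H_1=(rs)^2/M$ and $H_2=(rs)^2/N$, both of which are $\gg1$. By \eqref{eq:weil}, the sum \eqref{eq:base} is
\[ \prec\frac{rs^2}{H_1H_2}\sum_{(h,k)\ne(0,0)}\Big|\widehat W_3\Big(\frac h{\sqrt{H_1}}\Big)\widehat W_4\Big(\frac k{\sqrt{H_2}}\Big)\Big|\Nm\big((h,k,r)\big)^{1/2}\prec rs^2. \]
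The last step holds because the nonzero pairs $(h,k)$ divisible by a given ideal $\mathfrak a\mid r$ have total weight $O(H_1H_2/\Nm\mathfrak a)$.

These tuples therefore contribute $\prec Q^6\cdot Q^8\cdot RQ^{12}$ to the trace. Altogether,
\[ R^{-2}\tr\,(G^*G)^3\prec\frac{Q^3Ny^6}{R^2}+\frac{Q^{26}}R\ll Q^6\Big(\frac{y^6}Q+\frac{Q^{21}}D\Big)\ll Q^6x^{-0.0066}. \]
By \eqref{eq:holder}, $\Sigma\prec Dx^{0.4989}\ll x^{0.9999}/D=x/(Dy^{10})$. This proves \eqref{eq:goal} in case (II), and with it Proposition \ref{prop:typeII}. \qed

\section{The lower bound in Theorem \ref{thm:main}}\label{sec:lower}

\subsection{A minorant for the primes}
Put $Y=x^{0.44}$ and $Z=x/Y^2=x^{0.12}$. All factorizations in this section take place in $\Mm$. Call an element \emph{small} if its norm is less than $Y$, and \emph{large} otherwise. Call it \emph{rough} if all its prime factors have norm at least $Z$, and \emph{balanced} if it is a product of two large elements.

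Let $\xi$ be rough, with $x/\Ll<\Nm\xi\le x$. Then $\xi$ has at most $8$ prime factors. Define three functions as follows.
\begin{itemize}
\item $h_1(\xi)$ is the sum of $\mu(\delta)$ over the small divisors $\delta$ of $\xi$.
\item $h_2(\xi)$ is the number of two-element sets of prime factors of $\xi$ whose norms both lie between $(x/(Y\Ll))^{1/3}$ and $Y^{1/2}$.
\item $h_3(\xi)$ is the number of three-element sets of prime factors of $\xi$ whose norms satisfy $N_1N_2N_3<Y$, and $N_iN_j/N_k>Z/\Ll$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{itemize}
If $\xi$ is also squarefree, put
\[ \rho(\xi)=h_1(\xi)\one_{\xi\text{ not balanced}}-6h_2(\xi)-4h_3(\xi). \]
For all other $\xi$, put $\rho(\xi)=0$.

\begin{lem}\label{lem:minorant}
For large $x$, we have $\rho(\xi)\le\one_{\xi\text{ prime}}$ for all $\xi$, and $\sum_\xi\rho(\xi)\ge0.0505\,\Li(x)$.
\end{lem}

\begin{proof}
We compute $h_1(\xi)$ for a squarefree $\xi=\pi_1\cdots\pi_k$ as above that is not balanced. Of any two complementary divisors of $\xi$, exactly one is small. Write $N_i=\Nm\pi_i$.

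If $k=1$, then $h_1=1$. If $k$ is even, then $2h_1=\sum_{\delta\mid\xi}\mu(\delta)=0$. If $k>1$ and some $\pi_i$ is large, the small divisors are the divisors of $\xi/\pi_i$, and again $h_1=0$. So assume that $k\in\{3,5,7\}$ and that every $\pi_i$ is small.

If $k=3$, then $h_1=-2$. If $k=7$, any product of four of the primes is large, since $Z^4>Y$. Hence $h_1=1-7+21-35=-20$.

Let $k=5$, and let $j$ be the number of pairs of prime factors with large product. Exactly $j$ triples have small product, so
\[ h_1=1-5+(10-j)-j=6-2j. \]
Any two large pairs have a prime in common, so $j\le4$.
\begin{itemize}
\item If $j=0$, order the primes so that $N_1\ge\dots\ge N_5$. Then $N_2^2\le N_1N_2<Y$ and $N_3^3\ge N_3N_4N_5>x/(Y\Ll)$. Thus $h_2\ge1$.
\item If $j=1$, let $\pi_4\pi_5$ be the large pair. Then $N_1N_2N_3<Y$. From $(N_1N_4)(N_1N_5)<Y^2$ we get $N_2N_3/N_1>Z/\Ll$, and likewise for the other orderings. Thus $h_3\ge1$.
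\item If $j=2$, let $\pi_1\pi_2$ and $\pi_1\pi_3$ be the large pairs. Then
\[ (\Nm\xi)^4=(N_3N_4N_5)(N_2N_4N_5)(N_2N_3)^3(N_1N_4)^2(N_1N_5)^2<Y^9=x^{3.96}, \]
which is impossible.
\item If $j=3$, then $h_1=0$.
\item If $j=4$, then $h_1=-2$. The large pairs all share one prime, and any three of the other four primes have small product.
\end{itemize}
This proves the first claim. It also shows that
\[ \sum_\xi\rho(\xi)\ge(1+o(1))\Li(x)-2\#\Cc_3-2\#\Cc_5-20\#\Cc_7-6\sum_\xi h_2(\xi)-4\sum_\xi h_3(\xi), \]
where $\Cc_k$ is the set of the $\xi$ just considered that have $k$ prime factors and $h_1<0$.

We estimate the five subtracted terms in units of $\Li(x)$, ignoring terms $o(1)$. By the prime ideal theorem, the exponents $u_i=\log N_i/\Ll$ have density $du_1\cdots du_{k-1}/(u_1\cdots u_k)$ on $u_1+\dots+u_k=1$.

For $\Cc_3$, the region is $u_1,u_2,u_3<0.44$. Writing $1=u_1+u_2+u_3$ in the numerator and using symmetry, we see that $2\#\Cc_3$ contributes
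\[ \frac13\iint\frac{du_1\,du_2}{u_1u_2u_3}=\iint\frac{du_1\,du_2}{u_1u_2}=\int_0^{8/11}\frac2{2-t}\log\frac1{1-t}\,dt, \]
where $u_1+u_2=0.44(2-t)$. The last integrand is convex, so the trapezoidal rule with four steps gives the upper bound
\[ \tfrac15\log\tfrac{11}9+\tfrac29\log\tfrac{11}7+\tfrac14\log\tfrac{11}5+\tfrac17\log\tfrac{11}3<0.524. \]

For $\Cc_5$, let $\pi_5$ be the shared prime. The four numbers $0.44-u_a-u_b-u_c$, with $a<b<c\le4$, are positive, and their sum is $3u_5-1.24<0.08$. This change of variables has Jacobian $3$. For $\Cc_7$, we use only that each $u_i\ge0.12$. So $2\#\Cc_5$ and $20\#\Cc_7$ contribute at most
\[ \frac2{4!}\cdot\frac{0.08^4}{3\cdot4!}\cdot0.12^{-5}<0.002\qquad\text{and}\qquad\frac{20}{7!}\cdot\frac{0.16^6}{6!}\cdot0.12^{-7}<0.0003. \]

For $h_2$ and $h_3$, we use Buchstab's estimate, which holds in $\Mm$ by the prime ideal theorem. Buchstab's function is at most $0.5672$ on $[2,\infty)$. Hence a small $\delta$ has at most $(0.5672+o(1))x/(\Nm\delta\cdot\log Z)<4.73\Li(x)/\Nm\delta$ rough multiples of norm at most $x$. By Mertens' theorem, $6\sum h_2$ contributes at most
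\[ 6\cdot4.73\cdot\frac12\Big(\log\frac{0.22}{0.56/3}\Big)^2<0.384. \]
For a triple counted by $h_3$, the three numbers $u_i+u_j-u_k-0.12$ are positive with sum less than $0.08$, and this change of variables has Jacobian $4$. So $4\sum h_3$ contributes at most
\[ 4\cdot4.73\cdot\frac1{3!}\cdot\frac{0.08^3}{4\cdot3!}\cdot0.12^{-3}<0.039. \]
The five bounds add up to $0.9493$, which proves the second claim.
\end{proof}

\begin{lem}\label{lem:distributed}
Given $A>0$, if $B$ is large enough, then
\[ \sum_{d\in\Dd}d\,\Big|\sum_\xi\rho(\xi)\Theta_d(\xi)\Big|\ll x\Ll^{-A}. \]
\end{lem}

\begin{proof}
On the range $x/\Ll<\Nm\xi\le x$, the function $\rho$ is the sum of
\begin{enumerate}
\item[(a)] a function $\sum_{\delta\mid\xi}g(\delta)\one_{\xi/\delta\text{ rough}}$, with $g$ bounded and supported on small rough $\delta$, which equals $h_1-6h_2-4h_3$ on rough $\xi$;
\item[(b)] the restriction of $-h_1$ to rough, squarefree, balanced $\xi$;
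\item[(c)] a bounded function supported on rough $\xi$ that are not squarefree.
\end{enumerate}
We prove the estimate for each of these.

For (a), we follow Harman \cite[Theorem 3.1]{Har07}. Write $\one_{\xi/\delta\text{ rough}}=\sum\mu(\nu)$, summed over the divisors $\nu$ of $\xi/\delta$ composed of primes of norm less than $Z$. When $\delta\nu$ is small, we sum over the cofactor by \eqref{eq:Theta} and Lemma \ref{lem:typeI}. These terms contribute
\[ \prec\sum_{d\in\Dd}d\,\Big(\frac{\sqrt{xY}}d+Y\Big)\ll x^{0.98}. \]
When $\delta\nu$ is large, list the prime factors of $\nu$ in order as $\pi_1,\pi_2,\dots$, and take the least $i$ for which $\beta=\delta\pi_1\cdots\pi_i$ is large. Then $Y\le\Nm\beta<YZ=x/Y$. The variables making up $\beta$ are tied to those making up $\alpha=\xi/\beta$ only by the bounds on $\Nm(\alpha\beta)$ and by the requirement that $\pi_{i+1}$, if it exists, come after $\pi_i$. Separate variables and split $\Nm\beta$ dyadically. After interchanging $\alpha$ and $\beta$ if necessary, Proposition \ref{prop:typeII} applies.

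For (b), write $\xi=\pi_1\cdots\pi_k$ with the primes in order. Classify $\xi$ by $k$ and by the family of subsets of $\{1,\dots,k\}$ that give small divisors. There are $O(1)$ classes, and $h_1$ is constant on each. For a class of balanced elements, a fixed partition of $\{1,\dots,k\}$ gives $\xi=\alpha\beta$ with both factors large. The class is defined by $O(1)$ conditions on the order of the primes and on products of their norms. Separating variables again reduces us to Proposition \ref{prop:typeII}.

For (c), write $\xi=\pi^2\nu$ with $\Nm\pi\ge Z$. There are $O(x/Z)$ such $\xi$. Among them, $O(x/(Zd^2)+x^{1/3})$ have $\xi\equiv1\pmod d$ and $\Nm\pi\le x^{1/3}$. If $\Nm\pi>x^{1/3}$, there are $O(x^{1/3})$ choices of $\nu$. For each of these, the congruence leaves $\prec1$ choices of $\pi$, because $\Nm\pi\le\sqrt x<d^2$. By the first expression in \eqref{eq:Theta}, the total contribution is $\prec\sum_{d\in\Dd}d\,(x/(Zd^2)+x^{1/3})\ll x^{0.9}$.
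\end{proof}

\subsection{The proof of Theorem \ref{thm:beyond}}
Let $x^{1/4}\le D\le x^{0.2505}$. We first check that $\Dd$ has $\gg D$ elements in $(D,2D]$, with an absolute implied constant. Let $d'$ run over the products of one prime in $(x^{1/150},x^{1/100}]$ and $10^4$ distinct primes in $(y,y^2]$. Then $d'\le x^{0.21}$, and $\sum1/d'\gg1$ by Mertens' theorem. For each $d'$ there are $\gg D/d'$ squarefree $n\sim D/d'$ prime to $163!\,d'$, and then $d'n\in\Dd$. Each $d$ arises $O(1)$ times, since it has $O(1)$ prime factors exceeding $y$.

Let $d\in\Dd$. As $(d,f)=1$ and $\Mm\subset\Oo$, we have $\Mm_d=\{\xi\in\Mm:\xi\equiv1\pmod d\}$. Comparing densities in \eqref{eq:frob} shows that exactly $2\Phi(d)/n_d$ characters mod $d$ are trivial on $\Mm$. Their levels divide $m$.

Any other character of level at most $\Ll^B$ satisfies $\sum_\xi\rho(\xi)\chi(\xi)\ll x\Ll^{-C}$ for every $C$. Indeed, once all but the last prime factor of $\xi$ are fixed, $\rho(\xi)$ is a bounded step function of the norm of the last one, with $O(1)$ steps, and \eqref{eq:SW} applies. The condition $(\xi,d)=1$ excludes only $O(x/Z)$ rough elements.

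Combining these remarks with \eqref{eq:frob}, \eqref{eq:Theta} and Lemma \ref{lem:minorant}, we obtain
\begin{align*}
\pi_E(x;d)&\ge\frac12\sum_{\xi\equiv1\,(d)}\rho(\xi)-O\Big(\frac{\sqrt x}d\Big)\\
&\ge(0.0505-o(1))\frac{\Li(x)}{n_d}-\frac12\Big|\sum_\xi\rho(\xi)\Theta_d(\xi)\Big|.
\end{align*}
Recall that $n_d\le2d^2$. So if $\pi_E(x;d)<\Li(x)/(20n_d)$, the last sum is $\gg x/(d^2\Ll)$ in absolute value. By Lemma \ref{lem:distributed} with $A=2$, this happens for only $O(D/\Ll)$ elements of $\Dd\cap(D,2D]$. The theorem follows. \qed

\subsection{Completion of the proof of Theorem \ref{thm:main}}
Since $\sum_{d\sim D}d/\phi(d)\ll D$, Cauchy--Schwarz shows that $\sum\phi(d)/d^2\gg1$ over any set of at least $c_1D$ integers in $(D,2D]$. The range of Theorem \ref{thm:beyond} contains $\gg\Ll$ disjoint dyadic intervals. Using $n_d\le2d^2$ once more, we conclude that for large $x$,
\[ \sum_{d>x^{1/4}}\phi(d)\pi_E(x;d)\ge c_2x\ge\frac{c_2}3\,c_Ex, \]
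where $c_2>0$ is absolute. Adding \eqref{eq:half}, with $\eps<c_2/24$, gives the lower bound in Theorem \ref{thm:main} with $c_0=c_2/4$. \qed

\begin{remark}
We have not proved \eqref{eq:conj}, and the value of $c_0$ given by our argument is extremely small. The terms of \eqref{eq:unfold} with $d\asymp x^\theta$ count primes in a set of about $x^{1-\theta}$ elements of norm at most $x$, and every $\theta<\frac12$ carries the same weight in the conjecture. Evaluating all of these terms would mean counting primes in sets nearly as thin as the values of $n^2+1$. Already just beyond $\theta=\frac14$, Proposition \ref{prop:typeII} says nothing about products of three, or five, primes of equal size. This is why Theorem \ref{thm:beyond} is only a lower bound.
\end{remark}

\end{document}
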